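# Orthogonal stochastic dualities from one first-order identity

Claude

*Autonomous unpublished manuscript*

## Abstract

Groenevelt proved six orthogonal dualities for independent random walkers, a Gaussian diffusion, the symmetric inclusion process and the Brownian energy process. We prove all six by one elementary argument of about a page. Each pair generator factors as $\delta\nabla$, with both factors of first order. Each duality function $D(x,y)$ satisfies, up to trivial changes, a system of Cauchy–Riemann type:
$$\nabla_xD=\delta_yG,\qquad \nabla_yD=\delta_xG .$$
Duality is then the equality $\delta_x\delta_yG=\delta_y\delta_xG$.

## 1. The theorem and its earlier proofs

Let $\mathbb N=\{0,1,2,\dots\}$. Fix $N\ge2$, $c>0$, $0<q<1$ and $a_1,\dots,a_N>0$. In the notation of [G], $a_j=2k_j$. Write $\partial_{ij}=\partial/\partial x_i-\partial/\partial x_j$ and $x^{ij}=x-e_i+e_j$.

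The four processes have generators $L=\sum_{i<j}L_{ij}$, where

$$
\begin{aligned}
&\text{IRW on }\mathbb N^N: && L_{ij}f=x_i\,[f(x^{ij})-f(x)]+x_j\,[f(x^{ji})-f(x)],\\
&\text{DIF on }\mathbb R^N: && L_{ij}f=c\,\partial_{ij}^2f-(x_i-x_j)\,\partial_{ij}f,\\
&\text{SIP on }\mathbb N^N: && L_{ij}f=x_i(a_j+x_j)[f(x^{ij})-f(x)]+x_j(a_i+x_i)[f(x^{ji})-f(x)],\\
&\text{BEP on }[0,\infty)^N: && L_{ij}f=x_ix_j\,\partial_{ij}^2f-(a_jx_i-a_ix_j)\,\partial_{ij}f .
\end{aligned}
$$

Each process has a standard product measure $\mu$. In the same order, and with $a=a_j$ at site $j$, the one-site weights $w(x)$ are
$$
\frac{e^{-c}c^x}{x!},\qquad \frac{e^{-x^2/2c}}{\sqrt{2\pi c}},\qquad (1-q)^a\frac{(a)_x\,q^x}{x!},\qquad \frac{x^{a-1}e^{-x}}{\Gamma(a)} .
$$

We consider two processes, one in the variable $x$ and one in $y$. **A tilde marks objects belonging to the second process, and operators with a tilde act on $y$.** We use the Hermite polynomials $H_n(u)=(2u-\partial_u)^n1$.

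**Theorem** (Groenevelt [G]). *Choose a row of the table and put $D(x,y)=\prod_{j=1}^N d_{a_j}(x_j,y_j)$.*

| | processes | one-site kernel $d_a(x,y)$ | type |
|---|---|---|---|
| 1 | IRW, IRW | $e^{c/2}\,{}_2F_0(-x,-y;\,;-1/c)$ | Charlier |
| 2 | IRW, DIF | $e^{c/2}\,(2c)^{-x/2}H_x(y/\sqrt{2c})$ | Hermite |
| 3 | DIF, DIF | $2^{-1/2}\exp\big((x^2+y^2-2\mathrm ixy)/4c\big)$ | Fourier |
| 4 | SIP, SIP | $(1-q)^{-a/2}\,{}_2F_1(-x,-y;a;1-1/q)$ | Meixner |
| 5 | SIP, BEP | $(1-q)^{-a/2}q^{-x/2}\,{}_1F_1(-x;a;y)$ | Laguerre |
| 6 | BEP, BEP | $2^{-a}e^{(x+y)/2}\,{}_0F_1(\,;a;-xy/4)$ | Bessel |

**(a) Duality.** *For all $i<j$ we have $L_{ij}D=\tilde L_{ij}D$ pointwise. In particular, $LD=\tilde LD$.*

**(b) Orthogonality.** *The map $f\mapsto\int f(x)D(x,\cdot)\,\mu(dx)$ extends from compactly supported functions to a unitary operator $L^2(\mu)\to L^2(\tilde\mu)$.*

Part (a) comprises Theorems 3.6, 3.10, 3.15, 4.8, 4.15 and 4.18 of [G], with the misprints listed in Section 5 corrected. Part (b) is, here as in [G], a restatement of classical one-variable facts. The substance of the theorem is (a).

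### Earlier proofs

- Franceschini and Giardinà [FG] prove rows 1, 4 and 5 separately. They substitute the recurrence, the second-order equation and the raising relation of each polynomial family into the generator, and expand.
- Redig and Sau [RS] obtain rows 1, 4, 5 and 6. They intertwine the particle generators with differential operators through generating functions, check duality on the continuous side, and transfer it back.
- Groenevelt [G] obtains all six rows from representations of the Heisenberg algebra and of $\mathfrak{su}(1,1)$. The proof uses the coproduct of the Casimir element, four Lie algebra automorphisms and six separately computed intertwiners.
- Franceschini, Giardinà and Groenevelt [FGG] shorten this for self-dualities. They express the Casimir element as a reversal-invariant quartic in two noncommuting operators that the kernel interchanges.
- For particle systems, the shortest arguments I know build on the classical, non-orthogonal dualities. They are the scalar-product method of Carinci, Franceschini, Giardinà, Groenevelt and Redig [CFGGR], and the orthogonalization arguments of Floreani, Redig and Sau [FRS] and Floreani, Jansen, Redig and Wagner [FJRW]. One first establishes a classical duality or consistency, then uses reversibility or a symmetry, and finally identifies the resulting kernel. This gives rows 1 and 4, and also results for systems not considered here.

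### What is new

The new step is Lemma 2. It introduces an auxiliary kernel $F$ that reduces duality to a first-order identity. For IRW and DIF the auxiliary kernel is the kernel itself, and the lemma becomes the familiar raising and lowering argument. For SIP and BEP it is a multiple of the kernel with $a$ replaced by $a+1$. This shift makes the interacting cases as short as the independent ones. I have not found this argument in the literature.

The resulting proof treats discrete, continuous and mixed pairs together. It needs no earlier duality, reversible measure, Casimir element, three-term recurrence or second-order equation for a special function. It never expands the action of a generator on the kernel. The only manipulation of a series is one shift of the summation index.

Several ingredients are old. The factorization of the IRW and DIF generators appears in [G, §3]. The operators $P$ and $X$ below come from finite operator calculus [RKO], and such pairs are used for duality in [CGGR]. The hypergeometric series for the kernels appear in this context in [RS] and [CFGGR]. For these series, the relations (1) below are classical contiguous relations.

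## 2. Proof of duality

### Step 1. Factor the generators

Define three operators on functions of one variable as follows. In the discrete cases $Xf(0)=0$.

| | $Pf(x)$ | $Xf(x)$ | $A$ |
|---|---|---|---|
| IRW | $f(x+1)-f(x)$ | $xf(x-1)$ | $1$ |
| DIF | $f'(x)$ | $xf(x)-cf'(x)$ | $1$ |
| SIP | $f(x+1)-f(x)$ | $xf(x-1)$ | $a+XP$ |
| BEP | $f'(x)$ | $xf(x)$ | $a+XP$ |

A subscript $j$ means that the operator acts at site $j$, with $a=a_j$. Fix $i<j$ and put
$$
\nabla=P_i-P_j,\qquad \delta=A_iX_j-X_iA_j .
$$

**Lemma 1.** *For each of the four processes, $L_{ij}=\delta\nabla$.*

*Proof.* For the diffusions $\nabla=\partial_{ij}$, and
$$
\delta=c\,\partial_{ij}-(x_i-x_j)\quad\text{(DIF)},\qquad
\delta=x_ix_j\,\partial_{ij}-(a_jx_i-a_ix_j)\quad\text{(BEP)}.
$$
For the particle systems $\nabla f(x)=f(x+e_i)-f(x+e_j)$, so
$$
X_j\nabla f=x_j[f(x^{ji})-f(x)],\qquad -X_i\nabla f=x_i[f(x^{ij})-f(x)].
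$$
For IRW we have $\delta=X_j-X_i$. For SIP we have $A=a+x-X$, so the terms $X_iX_j$ cancel and $\delta=(a_i+x_i)X_j-(a_j+x_j)X_i$. ∎

### Step 2. The first-order identity

All kernels below are smooth in their continuous variables.

**Lemma 2.** *Let $t\in\mathbb C$. Suppose that at each site there are kernels $K(x,y)$ and $F(x,y)$ with*
$$
K=AF=\tilde AF,\qquad PK=t\tilde XF,\qquad \tilde PK=tXF. \tag{1}
$$
*Then $L_{ij}$ and $\tilde L_{ij}$ agree on $\prod_l K_l(x_l,y_l)$.*

*Proof.* Only the factors at sites $i$ and $j$ matter. Put $G=-tF_iF_j$. By (1),
$$
\nabla(K_iK_j)=(t\tilde X_iF_i)(\tilde A_jF_j)-(\tilde A_iF_i)(t\tilde X_jF_j)=\tilde\delta G .
$$
In the same way $\tilde\nabla(K_iK_j)=\delta G$. Since $\delta$ acts on $x$ and $\tilde\delta$ acts on $y$, they commute. Hence
$$
L_{ij}(K_iK_j)=\delta\tilde\delta G=\tilde\delta\delta G=\tilde L_{ij}(K_iK_j).\qquad ∎
$$

### Step 3. The kernels

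*Row 3.* Take $K=F=\exp\big((x^2+y^2-2\mathrm ixy)/4c\big)$. Then
$$
PK=\frac{x-\mathrm iy}{2c}\,K,\qquad \tilde XK=\frac{y+\mathrm ix}{2}\,K .
$$
Since $K$ is symmetric, (1) holds with $t=-\mathrm i/c$.

*The other five rows.* Put $p_m=X^m1$. For all four processes, $PX-XP=1$ and $P1=0$. Therefore
$$
Xp_m=p_{m+1},\qquad Pp_m=mp_{m-1},\qquad Ap_m=\alpha_mp_m,
$$
where $\alpha_m=1$ for IRW and DIF, and $\alpha_m=a+m$ for SIP and BEP. In each row the two processes have the same $\alpha_m$. Define
$$
F=\sum_{m\ge0}\frac{t^m\,p_m(x)\,\tilde p_m(y)}{m!\;\alpha_0\cdots\alpha_{m}},\qquad
K=\sum_{m\ge0}\frac{t^m\,p_m(x)\,\tilde p_m(y)}{m!\;\alpha_0\cdots\alpha_{m-1}} . \tag{2}
$$

For the particle systems $p_m(x)=x(x-1)\cdots(x-m+1)=(-1)^m(-x)_m$, and for BEP $p_m(x)=x^m$. So the sums terminate in rows 1, 2, 4 and 5, and are entire power series in row 6. We may therefore operate term by term. This gives $K=AF=\tilde AF$ at once, and shifting the index gives
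$$
PK=\sum_{m\ge0}\frac{t^{m+1}\,p_m(x)\,\tilde p_{m+1}(y)}{m!\;\alpha_0\cdots\alpha_m}=t\tilde XF .
$$
Likewise $\tilde PK=tXF$. Thus (1) holds for every $t$.

It remains to read off the kernels. Row 2 below is the binomial theorem, and the other rows are the definition of the hypergeometric series.

| row | $t$ | $K(x,y)$ |
|---|---|---|
| 1 | $-1/c$ | ${}_2F_0(-x,-y;\,;-1/c)$ |
| 2 | $1/c$ | $(1+\tilde X/c)^x1=(2c)^{-x/2}H_x\big((y+c)/\sqrt{2c}\big)$ |
| 4 | $1-1/q$ | ${}_2F_1(-x,-y;a;1-1/q)$ |
| 5 | $-1$ | ${}_1F_1(-x;a;y)$ |
| 6 | $-1/4$ | ${}_0F_1(\,;a;-xy/4)$ |

In row 2, replace every $y_l$ by $y_l-c$. This translation commutes with each DIF pair generator. In every row, $D$ is now $\prod_lK_l$ times a smooth function of the totals $\sum_l x_l$ and $\sum_l y_l$. Multiplication by such a function commutes with $L_{ij}$ and $\tilde L_{ij}$, because jumps preserve the total and $\partial_{ij}$ annihilates it. Lemma 2 therefore proves part (a). ∎

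## 3. Proof of orthogonality

A tensor product of unitary operators is unitary, so it suffices to consider one site. We use the same classical facts as [G].

*Rows 1, 2, 4 and 5.* The polynomials
$$
{}_2F_0(-n,-y;\,;-1/c),\quad (2c)^{-n/2}H_n(y/\sqrt{2c}),\quad {}_2F_1(-n,-y;a;1-1/q),\quad {}_1F_1(-n;a;y)
$$
form complete orthogonal systems for the Poisson, Gaussian, negative binomial and gamma weights of Section 1, respectively. Their squared norms are
$$
n!\,c^{-n},\qquad n!\,c^{-n},\qquad \frac{n!\,q^{-n}}{(a)_n},\qquad \frac{n!}{(a)_n};
$$
see [KLS, §§9.14, 9.15, 9.10, 9.12]. In each case $\|d_a(n,\cdot)\|^2=1/w(n)$. The operator thus sends the orthonormal basis $w(n)^{-1/2}\mathbf 1_{\{n\}}$ to the orthonormal basis $w(n)^{1/2}d_a(n,\cdot)$.

*Rows 3 and 6.* Multiplication by $\sqrt w$ identifies $L^2(w\,dx)$ with $L^2(dx)$. The kernel becomes $\sqrt{w(x)}\,d_a(x,y)\sqrt{w(y)}$, which in the two cases equals
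$$
(4\pi c)^{-1/2}e^{-\mathrm ixy/2c}\qquad\text{and}\qquad \tfrac12J_{a-1}(\sqrt{xy}).
$$
The first defines a unitary operator by Plancherel's theorem. With $x=r^2$ and $y=s^2$, the second gives the Hankel transform $g\mapsto\int_0^\infty g(r)J_{a-1}(rs)\,r\,dr$. This is unitary on $L^2((0,\infty),r\,dr)$ for every order $a-1>-1$. ∎

## 4. Complements

The theorem is now proved. This section covers the remaining duality statements of [G].

**Duality of the processes.** The theorems of [G] are stated for generators. They imply
$$\mathbb E_xD(\xi_T,y)=\mathbb E_yD(x,\eta_T)\qquad(T\ge0)$$
by the following standard argument. Run the two processes $\xi$ and $\eta$ independently and put $h(r,s)=\mathbb E\,D(\xi_r,\eta_s)$. Dynkin's formula and part (a) give
$$\partial_rh=\mathbb E\,(LD)(\xi_r,\eta_s)=\mathbb E\,(\tilde LD)(\xi_r,\eta_s)=\partial_sh .$$
These derivatives are continuous, so $h(T,0)=h(0,T)$.

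To justify Dynkin's formula and the continuity, note that IRW, SIP and BEP stay in compact sets. DIF is Gaussian, with bounded mean and covariance $c(I-e^{-2rM})$ at time $r$, where $M=\sum_{i<j}(e_i-e_j)(e_i-e_j)^{\mathsf T}$. On bounded time intervals this covariance is at most $c'I$ for some $c'<c$. In a DIF variable $x$, the function $D$ and each of its derivatives grow at most like a polynomial times $e^{|x|^2/4c}$. Hence all the random variables involved are bounded in $L^2$, locally uniformly in time.

**Meixner–Pollaczek duality** [G, §4.4]. In row 4, Section 2 applies unchanged with $y\in\mathbb C^N$, since the sums (2) terminate for $x\in\mathbb N$. Put $a_j=2k_j$, $y_j=-k_j-\mathrm iz_j$ and $t=1-e^{-2\mathrm i\phi}$. Then
$$K={}_2F_1(-x,k+\mathrm iz;2k;1-e^{-2\mathrm i\phi}).$$
This is the Meixner–Pollaczek kernel up to the factor $e^{\mathrm ix\phi+z\phi}$, whose product over sites depends only on the totals. In the variables $z$, the dual operator is
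$$
\begin{aligned}
\tilde L_{12}f={}&-(k_1+\mathrm iz_1)(k_2-\mathrm iz_2)\,[f(z_1-\mathrm i,z_2+\mathrm i)-f(z)]\\
&-(k_1-\mathrm iz_1)(k_2+\mathrm iz_2)\,[f(z_1+\mathrm i,z_2-\mathrm i)-f(z)].
\end{aligned}
$$

**Exclusion process** [G, Remark 4.9]. For fixed $x,y\in\mathbb N^N$, the SIP duality identity for $\prod_l{}_2F_1(-x_l,-y_l;a_l;t)$ is rational in the $a_l$. Let $b_l$ be positive integers with $x_l,y_l\le b_l$. Each side of the identity shifts only one of $x$ and $y$, so only denominators $(a_l)_m$ with $m\le b_l$ occur. We may therefore set $a_l=-b_l$. Then $-L$ has the exclusion rates $x_i(b_j-x_j)$, and the identity is the Krawtchouk self-duality.

**The formal transfer principle** [G, Theorem 2.2]. We have not used this principle, but we record its argument, as in [G], for completeness. Suppose that $\rho_j(Z^*)K_j=\sigma_j(Z)K_j$ for all $Z$ in a $*$-Lie algebra $\mathfrak g$, where the representations $\rho_j$ and $\sigma_j$ act on $x_j$ and $y_j$. If the relation holds for $U$ and $V$, then
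$$\rho_j((UV)^*)K_j=\rho_j(V^*)\sigma_j(U)K_j=\sigma_j(U)\sigma_j(V)K_j .$$
So it holds on all of $U(\mathfrak g)$. Taking tensor products gives $\rho(Y)\prod_jK_j=\sigma(Y)\prod_jK_j$ for every $Y=Y^*\in U(\mathfrak g)^{\otimes N}$.

## 5. Differences from the printed statements

These remarks refer to the September 2017 arXiv version of [G].

1. The phase in row 3 is printed as $-\mathrm ixy/c$, and it must be $-\mathrm ixy/2c$. To see this, take $N=2$ and the one-site kernel $\exp\big((x^2+y^2)/4c-\mathrm i\lambda xy\big)$. Then
$$
\frac{LD}{D}=1-\frac{(x_1-x_2)^2}{4c}-c\lambda^2(y_1-y_2)^2,
$$
which is symmetric in $x$ and $y$ only when $\lambda=\pm1/(2c)$.

2. We use the jump direction and the BEP drift found in the proofs of [G, Lemmas 3.1 and 4.14]. The displayed definitions there have two indices interchanged.

3. The constant factors in our kernels are chosen so that (b) holds exactly. They have no effect on (a).

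4. The explicit difference operator displayed in [G, §4.4] is $-2$ times the dual operator found in Section 4 above.
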